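\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dive}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}[1]{\dot B^{#1}}
\newcommand{\tL}{\widetilde L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}

\begin{document}
\title[The Doi--Onsager system in critical spaces]{Global existence and small Deborah number limit of the Doi--Onsager system in critical spaces}
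\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Doi--Onsager system for rod-like polymers. It couples the Navier--Stokes equations to a Smoluchowski equation with a nonlocal Maier--Saupe potential and without translational diffusion. Near every nondegenerate stable nematic equilibrium, we construct a unique global strong solution for data that are small in a scaling-invariant Besov norm, and we show that it returns to the equilibrium. The smallness threshold and the estimates do not depend on the Deborah number $\eps$. We then prove convergence to the Ericksen--Leslie system at the rate $\mathcal O(\sqrt\eps)$, uniformly on the whole time half-line and without a Hilbert expansion. Under a further low-frequency assumption, the solutions decay at the rate of the heat flow, uniformly in $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

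A concentrated solution of rigid rods forms a nematic liquid crystal, in which the rods align with a common axis called the director. Its molecular theory goes back to Onsager and Doi \cite{DE,On}. We study the inhomogeneous form of this theory \cite{EZ,WZZ}, namely
\begin{equation}\label{DO}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla f+\dive_m(fP_m\nabla v\,m)=\dive_m\cJ,
\qquad \cJ:=\eps^{-1}\big(\nabla_mf-\alpha f\nabla_m(g_\eps*q[f])\big),\\
&\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v+\zeta\dive\langle(m\cdot Dm)\,m\otimes m\rangle_f\\
&\hspace{42mm}+\beta\dive\int_{\bS^2}\cJ\otimes m\,dm+\alpha\beta\,\nabla Q[f]:\Lambda_\eps Q[f],\\
&\dive v=0\qquad\text{for}\quad(t,x,m)\in\mathbb R_+\times\mathbb R^3\times\bS^2 .
\end{aligned}\right.
\end{equation}
Here $v(t,x)$ is the velocity, $p$ is the pressure, and $f(t,x,\cdot)$ is the probability density of the orientation $m$. We write $\langle\cdot\rangle_f=\int\cdot\,f\,dm$, $P_m=\mathrm{Id}-m\otimes m$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\dive\Sigma)_i=\partial_j\Sigma_{ij}$. The symmetric and antisymmetric parts of $\nabla v$ are $D$ and $W$. Moreover,
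\[
Q[f]:=\big\langle m\otimes m-\tfrac13\mathrm{Id}\big\rangle_f,\qquad
q[f]:=m\cdot Q[f]m,\qquad
\Lambda_\eps:=\eps^{-1}(1-g_\eps*),
\]
where $g_\eps=\eps^{-3/2}g(\cdot/\sqrt\eps)$ and $g\ge0$ is a radial Schwartz function of integral one. The constants satisfy $\alpha,\beta,\nu>0$ and $\zeta\ge0$, and $\eps>0$ is the Deborah number. In terms of the chemical potential $\mu_\eps=\ln f-\alpha g_\eps*q[f]$, the flux is $\cJ=\eps^{-1}f\nabla_m\mu_\eps$, and the last term of the momentum equation is $-\beta\eps^{-1}\langle\nabla\mu_\eps\rangle_f$ up to a gradient. This is the form used in \cite{WZZ}, where $\zeta=\beta/2$.

The spatially homogeneous problem is well understood. Its long-time dynamics were studied by Constantin, Kevrekidis and Titi \cite{CKT}. Its equilibria were classified by Liu, Zhang and Zhang \cite{LZZ} and by Fatkullin and Slastikov \cite{FS}. Wang, Zhang and Zhang \cite{WZZ} determined the kernel and the sign of the linearized operator.

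For related models with flow, global regularity is known when the fluid obeys the Stokes equations \cite{Co,OT} and in two space dimensions \cite{CFTZ,CM}. Lions and Masmoudi \cite{LM} constructed weak solutions for the Doi model. For the inhomogeneous model of \cite{EZ}, Zhang and Zhang \cite{ZZ} obtained local solutions, and global periodic solutions under smallness conditions on the Deborah and Reynolds numbers.

As $\eps\to0$, the density is expected to approach a local nematic equilibrium whose director obeys the Ericksen--Leslie equations. This was derived formally by Kuzuu and Doi \cite{KD} and by E and Zhang \cite{EZ}; see also \cite{DFL}, and \cite{FMSZ} for a recent kinetic derivation of other nematic models. The closest earlier work is the rigorous derivation by Wang, Zhang and Zhang \cite{WZZ}. They start from a smooth Ericksen--Leslie solution on $[0,T]$ and justify a Hilbert expansion around it. Their data match several terms of the expansion, and $\eps$ lies below a threshold depending on $T$. Liu and Wang \cite{LW} treated the equation without flow, where the limit is a weak solution of the harmonic map heat flow. The Ericksen--Leslie system itself has global solutions for small data; see \cite{DL,LL,WZZ2}.

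These results leave two questions open, as far as we know. Is the nematic state a stable solution of \eqref{DO} in the whole space? Does the Ericksen--Leslie approximation remain valid for all times? The obstruction is that the nematic equilibria form a curved manifold. The director relaxes only diffusively, while the curvature produces nonlinear terms of size $1/\eps$ that carry no spatial derivative.

Li and Shou \cite{LS} recently met terms of this kind in the Navier--Stokes--Vlasov--Fokker--Planck system. They removed them at critical regularity by a nonlinear correction of the microscopic variable. In this paper, we adapt their idea to \eqref{DO} and answer both questions affirmatively for small critical data. The result covers all $\eps>0$ and all values of $\beta,\nu,\zeta$.

Section \ref{s2} contains the statements and an outline of the method. Global existence is proved in Section \ref{s3}, the small Deborah number limit in Section \ref{s4}, and the decay estimate in Section \ref{s5}. Appendix \ref{sA} fixes the function spaces and gathers the analytic tools.

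\section{Main results}\label{s2}

For $n\in\bS^2$ and a parameter $\eta$, consider the probability density and the order parameter
\[
M_n(m):=Z^{-1}e^{\eta(m\cdot n)^2},\qquad
S(\eta):=\tfrac12\langle3(m\cdot n)^2-1\rangle_{M_n}.
\]
Then $Q[M_n]=S(n\otimes n-\frac13\mathrm{Id})$. Throughout, we assume
\begin{equation}\label{H}
\eta>0,\qquad\eta=\alpha S(\eta),\qquad\alpha S'(\eta)<1 .
\end{equation}
The equality says that $\ln M_n-\alpha q[M_n]$ is independent of $m$ and $n$, so that $(0,M_n)$ is a steady state for constant $n$. The two inequalities say that this state is a local minimizer of the free energy, nondegenerate up to rotations (Lemma \ref{lK}). For every $\alpha>\alpha^*\approx6.73$, the largest root of $\eta=\alpha S(\eta)$ satisfies \eqref{H}; see \cite{LZZ,WZZ}. We fix $e\in\bS^2$ and put $M:=M_e$.

We abbreviate $\B s:=\dot B^s_{2,1}(\mathbb R^3)$. The notation $\B s(L^2)$ or $\B s(H^1)$ refers to functions with values in $L^2(\bS^2)$ or $H^1(\bS^2)$, and time norms are taken over $\mathbb R_+$ unless indicated. Set
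\[
\mathcal E^\eps(v,f):=\|v\|_{\B{1/2}}+\sqrt\eps\,\|v\|_{\B{3/2}}+\|f-M\|_{\B{3/2}(L^2)} .
\]
By a strong solution we mean a distributional solution such that, on bounded time intervals,
\[
v\in(C\cap\tL^\infty)(\B{1/2}\cap\B{3/2}),\quad
\nabla v\in\tL^2\B{3/2},\quad
f-M\in(C\cap\tL^\infty)\B{3/2}(L^2)\cap\tL^2\B{3/2}(H^1).
\]
All constants depend only on $\alpha,\eta,\beta,\nu,\zeta$ and $g$.

\begin{theorem}\label{t1}
There exist $\delta_0,C>0$ with the following property. Let $\eps>0$, $\dive v_0^\eps=0$, $f_0^\eps\ge0$, $\int f_0^\eps\,dm=1$, and
\[
\mathcal E_0^\eps:=\mathcal E^\eps(v_0^\eps,f_0^\eps)\le\delta_0 .
\]
Then \eqref{DO} has a unique global strong solution $(v^\eps,f^\eps)$ with these data, and $f^\eps\ge0$. There is a director field $n^\eps(t,x)$ such that
\begin{equation}\label{main}
\sup_{t\ge0}\mathcal E^\eps(v^\eps,f^\eps)(t)
+\|(\nabla v^\eps,\Lambda_\eps Q[f^\eps])\|_{L^1\B{3/2}}
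+\frac1\eps\|f^\eps-M_{n^\eps}\|_{L^1\B{3/2}(H^1)}\le C\mathcal E_0^\eps .
\end{equation}
Moreover, $\mathcal E^\eps(v^\eps,f^\eps)(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The datum $f^\eps_0$ need not be a local equilibrium. The energy need not be small either. Replacing $(v_0,n_0)$ by $(L^{-1}v_0(\cdot/L),n_0(\cdot/L))$ preserves the critical norms and multiplies the kinetic and elastic energies by $L$.
\end{remark}

To state the limit system, we need some notation. For $N\perp n$, let
\[
\partial M_n[N]:=2\eta(m\cdot n)(m\cdot N)M_n
\]
be the derivative of $M_n$ in the direction $N$. Let $\mathcal A_n\psi:=-\dive_m(M_n\nabla_m\psi)$, and let $\psi_N$ solve $\mathcal A_n\psi_N=\partial M_n[N]$. By axial symmetry, there is a constant $\gamma>0$ such that
\[
\int\psi_N\,\partial M_n[N']\,dm=\gamma\,N\cdot N'\qquad\text{for all }N,N'\perp n .
\]
Put $c_g:=\frac16\int|x|^2g\,dx$ and $k:=2\alpha c_gS^2$. The Ericksen--Leslie system reads
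\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v+\zeta\dive\langle(m\cdot Dm)\,m\otimes m\rangle_{M_n}+\beta\dive\sigma-\beta k(\nabla n)^{\mathsf T}\Delta n,\\
&\fh=kP_n\Delta n,\qquad\dive v=0,\qquad|n|=1,
\end{aligned}\right.
\end{equation}
where $N:=\partial_tn+v\cdot\nabla n-Wn$, $\fh:=\gamma N-SP_nDn$, and
\begin{equation}\label{sig}
\sigma:=\tfrac12\langle P_mDm\otimes m+m\otimes P_mDm\rangle_{M_n}
-\tfrac S2(N\otimes n+n\otimes N)-\tfrac12(\fh\otimes n-n\otimes\fh).
\end{equation}
Evaluating the moments of $M_n$ puts the stress in Leslie's form, as in \cite{EZ,WZZ}.

\begin{theorem}\label{t2}
There exist $\delta_1\in(0,\delta_0]$ and $C>0$ with the following property. Let $\dive v_0=0$, $|n_0|=1$ and $\|v_0\|_{\B{1/2}}+\|n_0-e\|_{\B{3/2}}\le\delta_1$. Then \eqref{EL} has a global solution with these data such that
\[
v\in\tL^\infty\B{1/2}\cap L^1\B{5/2},\qquad n-e\in\tL^\infty\B{3/2}\cap L^1\B{7/2},
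\]
and it is unique among solutions that are small in these spaces. If $\mathcal E^\eps_0\le\delta_1$, the solution of Theorem \ref{t1} satisfies
\begin{equation}\label{rate}
\begin{aligned}
&\sup_{t\ge0}\Big(\|v^\eps-v\|_{\B{-1/2}}+\|f^\eps-M_n\|_{\B{1/2}(L^2)}\Big)+\|v^\eps-v\|_{L^1\B{3/2}}\\
&\qquad\le C\Big(\sqrt\eps+\|v_0^\eps-v_0\|_{\B{-1/2}}+\|f_0^\eps-M_{n_0}\|_{\B{1/2}(L^2)}\Big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Take $f_0^\eps=M_{n_0}$, and let $v_0^\eps$ be $v_0$ truncated to frequencies $|\xi|\le\eps^{-1/2}$. For small $(v_0,n_0-e)$, the right-hand side of \eqref{rate} is then $\mathcal O(\sqrt\eps)$. By embedding and interpolation,
\[
\|f^\eps-M_n\|_{L^3_xL^2_m}\le C\sqrt\eps,\qquad\|v^\eps-v\|_{L^2}\le C\eps^{1/4}\qquad\text{for all }t\ge0 .
\]
Compared with \cite{WZZ}, the time interval is infinite, the regularity is critical, and the data need not match any corrector. On the other hand, \cite{WZZ} allows large smooth solutions on a finite interval, which we do not cover.
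\end{remark}

\begin{theorem}\label{t3}
In Theorem \ref{t1}, suppose also that $K_0:=\|v_0^\eps\|_{\B{-1/2}}+\|f_0^\eps-M\|_{\B{1/2}(L^2)}$ is finite. Then
\[
\mathcal E^\eps(v^\eps,f^\eps)(t)\le C\big(K_0+\sqrt\eps\,\mathcal E_0^\eps\big)\,t^{-1/2}\qquad\text{for all }t>0 .
\]
\end{theorem}

We now outline the proofs. The change of variables
\begin{equation}\label{scale}
v^\eps(t,x)=\eps^{-1/2}v(t/\eps,x/\sqrt\eps),\qquad f^\eps(t,x,m)=f(t/\eps,x/\sqrt\eps,m)
\end{equation}
reduces \eqref{DO} to the case $\eps=1$ and leaves \eqref{EL} unchanged. Up to universal constants, it preserves every term of \eqref{main} and multiplies the norms in \eqref{rate} and in $K_0$ by $\sqrt\eps$. We may therefore take $\eps=1$, provided that Theorem \ref{t1} is proved with invariant norms only.

The first difficulty comes from the terms without spatial derivatives. In \cite{LS}, the quadratic part of the local Maxwellian is subtracted from the microscopic component, and the corrected variable is estimated in an additional $L^2$ norm in time. We use both ingredients. Here a quadratic correction does not suffice, because the invariant norms give no time integrability for any power of the director perturbation. We subtract the whole nonlinear part of the local equilibrium instead; see \eqref{normal}. Such coordinates are also familiar from the Boltzmann theory \cite{LYY}.

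The second difficulty is that $\Lambda_\eps$ does not commute with this nonlinear change of unknown. We handle the resulting terms in a Banach algebra adapted to $\Lambda_\eps$ (Lemma \ref{lalg}).

The third difficulty appears at low frequencies, where the free energy weights the microscopic part more strongly than the scaling allows. We split off a purely relaxing component before using the energy. The method of one Lyapunov functional per dyadic block is taken from \cite{CD,Da,LS}.

Finally, for Theorem \ref{t2}, we correct the velocity and the director by moments of the microscopic variable. The low-frequency part of the corrected pair solves \eqref{EL} up to a small residual. The linear algebra in this step is that of \cite{EZ,WZZ}, and the functions $\psi_N$ are the generalized collision invariants of \cite{DFL}.

\section{Global existence}\label{s3}

From now on $\eps=1$ and $\Lambda:=1-g*$. Its symbol satisfies
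\begin{equation}\label{sym}
\Lambda(\xi)\sim\min\{|\xi|^2,1\},\qquad\big|\Lambda(\xi)-c_g|\xi|^2\big|\lesssim|\xi|^3 .
\end{equation}

\subsection{Reformulation}

Let $X$ be the space of mean-zero functions in $L^2(\bS^2)$, with inner product $(w,w')_X=\int ww'M^{-1}dm$. Define
\[
Aw:=-\dive_m\big(M\nabla_m(w/M)\big),\qquad Kw:=\alpha M\big(q[w]-\langle q[w]\rangle_M\big).
\]
Both operators are self-adjoint on $X$. By Poincar\'e's inequality, $(Aw,w)_X\sim\|w\|_{H^1}^2$. The operator $K$ has a finite-dimensional range of smooth functions, and $(Kw,w')_X=\alpha Q[w]:Q[w']$. Let $\Pi$ be the orthogonal projection onto $\cN:=\{\partial M_e[N]:N\perp e\}$, and let $\Pi^\perp:=1-\Pi$. The next lemma is known \cite{WZZ}; we include a short proof.

\begin{lemma}\label{lK}
We have $K=1$ on $\cN$, and $0\le K\le1-c_0$ on $\cN^\perp$ for some $c_0>0$.
\end{lemma}

\begin{proof}
Since $K=\alpha Q^*Q$, its nonzero eigenvalues are those of the quadratic form $\alpha\operatorname{Var}_M(m\cdot Bm)$ on traceless symmetric matrices $B$. Let $(e_1,e_2,e)$ be an orthonormal basis and $y:=m\cdot e$. Rotations about $e$ split these matrices into three inequivalent irreducible subspaces, generated by
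\[
e\otimes e-\tfrac13\mathrm{Id},\qquad e\otimes e_1+e_1\otimes e,\qquad e_1\otimes e_2+e_2\otimes e_1 .
\]
The corresponding eigenvalues are
\[
\lambda_0=\tfrac32\alpha\operatorname{Var}_M(y^2)=\alpha S'(\eta),\qquad
\lambda_1=\alpha\langle y^2(1-y^2)\rangle_M,\qquad
\lambda_2=\tfrac\alpha4\langle(1-y^2)^2\rangle_M .
\]
Under $M$, the density of $y$ on $[-1,1]$ is proportional to $e^{\eta y^2}$. Integrating by parts with $y(1-y^2)$ and with $y(1-y^2)^2$, we find
\[
S=\eta\langle y^2(1-y^2)\rangle_M,\qquad
\langle(1-y^2)(5y^2-1)\rangle_M=2\eta\langle y^2(1-y^2)^2\rangle_M>0 .
\]
With \eqref{H}, this gives $\lambda_1=1$, $\lambda_2<1$ and $\lambda_0<1$. The eigenspace of $K$ associated with $\lambda_1$ is $\cN$.
\end{proof}

The Hessian of the free energy is $\cH:=1-K+\Lambda K=1-g*K$. It commutes with $\Pi$ and equals $\Lambda$ on $\cN$. On $\cN^\perp$, its symbol lies between $c_0$ and $2$. As $K$ is smoothing,
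\begin{equation}\label{Heq}
\|\cH w\|_{L^2_xH^1}\sim\|\Lambda\Pi w\|_{L^2}+\|\Pi^\perp w\|_{L^2_xH^1}.
\end{equation}

The map $n\mapsto\Pi(M_n-M)$ is an analytic diffeomorphism from a neighbourhood of $e$ onto a neighbourhood of $0$ in $\cN$. Denote its inverse by $n(z)$. Then
\[
M_{n(z)}=M+z+\phi(z),\qquad\phi(z)\in\cN^\perp,\qquad\phi(0)=0,\quad\phi'(0)=0,
\]
and $\phi$ is analytic with values in every $H^k(\bS^2)$. We introduce the corrected variables
\begin{equation}\label{normal}
z:=\Pi(f-M),\qquad G:=\Pi^\perp(f-M)-\phi(z),\qquad w:=z+G .
\end{equation}
Thus $f=M_{n(z)}+G$, $z=\Pi w$ and $G=\Pi^\perp w$. We also write $\Theta:=z+\phi(z)$ and $F:=f-M=\Theta+G$.

We have $\cJ=\nabla_mf-\alpha f\nabla_mq[f]+\alpha f\nabla_m\Lambda q[F]$, and the first two terms cancel when $f=M_n$. Hence
\begin{equation}\label{J}
\cJ=M\nabla_m\frac{(1-K)G}M-\alpha G\nabla_mq[F]-\alpha\Theta\nabla_mq[G]+\alpha f\nabla_m\Lambda q[F].
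\end{equation}
Collecting the linear terms gives $\cJ=M\nabla_m(\cH w/M)+\cJ_2$, where
\begin{equation}\label{J2}
\cJ_2:=-\alpha G\nabla_m(g*q[F])+\alpha\Theta\nabla_m\big(\Lambda q[F]-q[G]\big)+\alpha M\nabla_m\Lambda q[\phi(z)] .
\end{equation}
Every term of $\cJ_2$ contains $G$ or $\Lambda$. This is the purpose of \eqref{normal}.

Let $\bP$ be the Leray projector, and define
\begin{gather*}
\tau(w):=\int M\nabla_m(w/M)\otimes m\,dm,\qquad\tau^*B:=-\dive_m(MP_mBm),\\
\mathcal Vv:=-\nu\Delta v-\zeta\bP\dive\langle(m\cdot Dm)\,m\otimes m\rangle_M .
\end{gather*}
Then $(\tau^*B,w)_X=B:\tau(w)$, so $\tau$ is bounded on $X$. Also $(\mathcal Vv,v)_{L^2}\ge\nu\|\nabla v\|_{L^2}^2$ for divergence-free $v$.

Write $D_t:=\partial_t+v\cdot\nabla$ and $\mathcal F:=\dive_m(\cJ-fP_m\nabla v\,m)$. The equation $D_tf=\mathcal F$ is equivalent to $D_tw=\mathcal F-\phi'(z)\Pi\mathcal F$, since either one implies $D_tz=\Pi\mathcal F$. As long as $z$ is small, \eqref{DO} is therefore equivalent to the system
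\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tv+\mathcal Vv-\beta\bP\dive\tau(\cH w)=\bP R_v,\\
&\partial_tw+u\cdot\nabla w+A\cH w-\tau^*\nabla v=R_w
\end{aligned}\right.
\end{equation}
for $U:=(v,w)$, with $u=v$ and with $(R_v,R_w)=\mathcal R(U)$ given by
\begin{equation}\label{R}
\begin{aligned}
R_v&=-v\cdot\nabla v+\alpha\beta\nabla Q[F]:\Lambda Q[F]+\dive\int\big(\beta\cJ_2\otimes m+\zeta F(m\cdot Dm)\,m\otimes m\big)dm,\\
R_w&=\dive_m\big(\cJ_2-FP_m\nabla v\,m\big)-\phi'(z)\Pi\mathcal F .
\end{aligned}
\end{equation}

\subsection{A priori estimate}

We work at three levels of regularity, $s\in\{\frac12,\frac32,*\}$. Here $\B*:=\B{1/2}+\B{3/2}$, as explained in Appendix \ref{sA}. Set
\begin{gather*}
\|a\|_{\bA^s}:=\|a\|_{\tL^\infty\B s}+\|\Lambda a\|_{L^1\B s},\qquad
\|a\|_{\bD^s}:=\|a\|_{L^1\B s}+\|a\|_{\tL^2\B s},\\
\|U\|_{\bE^s}:=\|v\|_{\tL^\infty(\B{s-1}\cap\B s)}+\|\nabla v\|_{\bD^s}+\|w\|_{\bA^s(L^2)}+\|\Pi^\perp w\|_{\bD^s(H^1)},\\
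\|R\|_{\bX^s}:=\|R_v\|_{\bD^{s-1}}+\|R_w\|_{L^1\B s(L^2)},\qquad
|U_0|_s:=\|v_0\|_{\B{s-1}\cap\B s}+\|w_0\|_{\B s(L^2)} .
\end{gather*}
By interpolation, $\|v\|_{\tL^2\B s}\lesssim\|U\|_{\bE^s}$.

\begin{proposition}\label{p1}
There is $\delta_*>0$ such that the following holds. Let $u$ be divergence-free with
\[
[u]:=\|\nabla u\|_{L^1\B{3/2}}+\|u\|_{\tL^2\B{3/2}}\le\delta_* .
\]
For $s\in\{\frac12,\frac32,*\}$, $R\in\bX^s$ and $|U_0|_s<\infty$, the linear problem \eqref{lin} with datum $U_0$ has a unique solution in $\bE^s$. It is continuous in time for the norm $|\cdot|_s$, and
\[
\|U\|_{\bE^s}\le C\big(|U_0|_s+\|R\|_{\bX^s}\big).
\]
The same holds on any time interval, with the same constant.
\end{proposition}

The proof rests on two block estimates, in which we assume $v_0=0$ and $R_v=0$. We write $a_j:=\dot\Delta_ja$, we denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of $L^2_x$ or $L^2_xX$, and we set
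\[
\mathcal Y_j:=\|w_j\|_{L^\infty_tL^2}+\|\cH w_j\|_{(L^1_t\cap L^2_t)L^2_xH^1}.
\]

\subsection{Low-frequency analysis}

\begin{lemma}\label{llow}
For $j<0$, let $r:=\dot\Delta_j(R_w-u\cdot\nabla w)$ and $b_j:=\|w_j(0)\|+\|r\|_{L^1_tL^2}$. Then $\mathcal Y_j\lesssim b_j$.
\end{lemma}

\begin{proof}
Let $G^1$, with values in $\cN^\perp$, solve
\begin{equation}\label{relax}
\partial_tG^1+\Pi^\perp A(1-K)G^1=\Pi^\perp r,\qquad G^1(0)=\Pi^\perp w_j(0).
\end{equation}
The operator here is a bounded perturbation of $A$ and acts on $m$ only. Hence $G^1$ is spectrally localized in the $j$-th annulus. Testing with $(1-K)G^1$ gives
\begin{equation}\label{relaxE}
\frac12\frac d{dt}\big((1-K)G^1,G^1\big)+c\|G^1\|_{L^2_xH^1}^2\le\big(r,(1-K)G^1\big).
\end{equation}
By Lemmas \ref{lK} and \ref{lode},
\begin{equation}\label{G1}
\|G^1\|_{L^\infty_tL^2}+\|G^1\|_{(L^1_t\cap L^2_t)L^2_xH^1}\lesssim b_j .
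\end{equation}

The remainder $w^2:=w_j-G^1$ has initial value $\Pi w_j(0)$, and
\begin{align*}
&\partial_tv_j+\mathcal Vv_j-\beta\bP\dive\tau(\cH w^2)=\beta\bP\dive\tau(\cH G^1),\\
&\partial_tw^2+A\cH w^2-\tau^*\nabla v_j=\Pi\big(r-A(1-K)G^1\big)-\Lambda AKG^1=:r'.
\end{align*}
Define
\[
\cL_j:=\|v_j\|^2+\beta(\cH w^2,w^2),\qquad\cD_j:=\nu\|\nabla v_j\|^2+\beta(A\cH w^2,\cH w^2).
\]
On the $j$-th annulus, $\cH\gtrsim2^{2j}$, and $\cH\sim2^{2j}$ on $\cN$. Consequently
\[
\cD_j\gtrsim2^{2j}\cL_j,\qquad\cL_j\gtrsim2^{2j}\|w^2\|^2,\qquad\cL_j(0)\lesssim2^{2j}\|w_j(0)\|^2 .
\]
The operators $\Pi A$ and $AK$ are bounded on $X$. The first part of $r'$ lies in $\cN$, and the second carries a factor $\Lambda$. Therefore $(\cH r',r')^{1/2}\lesssim2^j(\|r\|+\|G^1\|)$.

We test the two equations with $v_j$ and $\beta\cH w^2$. The coupling terms cancel, and the Cauchy--Schwarz inequality for the form $(\cH\cdot,\cdot)$ gives
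\[
\frac12\frac d{dt}\cL_j+\cD_j\lesssim2^j\big(\|r\|+\|G^1\|\big)\sqrt{\cL_j}.
\]
Lemma \ref{lode} and \eqref{G1} yield
\[
\|\sqrt{\cL_j}\|_{L^\infty_t}+2^j\|\sqrt{\cD_j}\|_{L^1_t}+\|\sqrt{\cD_j}\|_{L^2_t}\lesssim2^jb_j .
\]
Dividing by $2^j\le1$ bounds the contribution of $w^2$ to $\mathcal Y_j$. That of $G^1$ is bounded by \eqref{G1}.
\end{proof}

\subsection{High-frequency analysis}

\begin{lemma}\label{lhigh}
For $j\ge0$,
\[
\mathcal Y_j\lesssim\|w_j(0)\|+\int_0^\infty\Big(\|\dot\Delta_jR_w\|+\|[\dot\Delta_j,u\cdot\nabla]w\|+\|\nabla u\|_{L^\infty}\|w_j\|\Big)dt .
\]
\end{lemma}

\begin{proof}
Define $\cL_j$ and $\cD_j$ as above, with $w_j$ in place of $w^2$. Now $\cH\sim1$ on the $j$-th annulus, so $\cD_j\gtrsim\cL_j\sim\|v_j\|^2+\|w_j\|^2$. We keep $u\cdot\nabla w_j$ on the left-hand side and test with $v_j$ and $\beta\cH w_j$. Put $Q_j:=Q[w_j]$. Since $\dive u=0$ and $\nabla g$ is odd,
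\[
(u\cdot\nabla w_j,\cH w_j)=\frac\alpha2\iint\big(u(x)-u(y)\big)\cdot\nabla g(x-y)\,Q_j(x):Q_j(y)\,dx\,dy .
\]
The modulus of this integral is at most $C\|\nabla u\|_{L^\infty}\|w_j\|^2$. Thus $\frac12\frac d{dt}\cL_j+\cD_j$ is bounded by $C\sqrt{\cL_j}$ times the integrand in the statement, and Lemma \ref{lode} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p1}}]
On the $j$-th annulus, the semigroup $e^{-t\mathcal V}$ has norm at most $e^{-c4^jt}$. By Young's inequality, the solution of $\partial_tv+\mathcal Vv=\bP R$ satisfies
\begin{equation}\label{heat}
\|v\|_{\tL^\infty(\B{s-1}\cap\B s)}+\|\nabla v\|_{\bD^s}\lesssim\|v_0\|_{\B{s-1}\cap\B s}+\|R\|_{\bD^{s-1}} .
\end{equation}

We first construct the solution. The operator $\partial_t+u\cdot\nabla+A$ is inverted by composing the flow of $u$ with $e^{-tA}$, and the usual transport estimates hold in $\B s(L^2)$. The operator $A\cH-A=-g*AK$ is bounded on this space. By the $L^1$ part of \eqref{heat}, the map $w\mapsto\tau^*\nabla v$ defined by the first equation of \eqref{lin} has Lipschitz constant $\mathcal O(T)$ from $\tL^\infty_T\B s$ to $L^1_T\B s$. A contraction on successive short intervals gives a continuous solution whose $\bE^s$ norm is finite on bounded intervals.

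It remains to prove the estimate, which also implies uniqueness. Let $v^1$ solve $\partial_tv^1+\mathcal Vv^1=\bP R_v$ with datum $v_0$. Subtracting $v^1$ from $v$ replaces $R_w$ by $R_w+\tau^*\nabla v^1$. By \eqref{heat}, we may therefore assume $v_0=0$ and $R_v=0$.

For $s\in\{\frac12,\frac32\}$, the product law \eqref{prod} and Lemma \ref{lalg} give
\begin{equation}\label{conv}
\|u\cdot\nabla w^\ell\|_{L^1\B s}+\|u\cdot\nabla w^h\|_{L^1\B{s-1}}
\lesssim\|u\|_{\tL^2\B{3/2}}\|\Lambda^{1/2}w\|_{\tL^2\B s}\lesssim\|u\|_{\tL^2\B{3/2}}\|w\|_{\bA^s}.
\end{equation}
This controls the convection term in Lemma \ref{llow}. The commutator estimate \eqref{comm} controls the corresponding terms in Lemma \ref{lhigh}. Both bounds are linear in $w$, so they extend to $s=*$. Summing over $j$ and using \eqref{Heq}, we obtain
\[
\|w\|_{\bA^s}+\|\Pi^\perp w\|_{\bD^s(H^1)}+\|\cH w\|_{\bD^s}\lesssim\|w_0\|_{\B s}+\|R_w\|_{L^1\B s}+[u]\,\|w\|_{\bA^s}.
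\]
For small $\delta_*$, the last term is absorbed on every bounded time interval. Finally, \eqref{heat} with $R=\beta\dive\tau(\cH w)$ bounds $v$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{lemma}\label{lnl}
If $\|U\|_{\bE^{3/2}}$ is small enough, then for $s\in\{\frac12,\frac32,*\}$ the differential of $\mathcal R$ satisfies
\[
\|\mathcal R'(U)U'\|_{\bX^s}\le C\|U\|_{\bE^{3/2}}\|U'\|_{\bE^s}.
\]
In particular, $\|\mathcal R(U)\|_{\bX^{3/2}}\le C\|U\|^2_{\bE^{3/2}}$.
\end{lemma}

\begin{proof}
Expanding $\phi$ in its Taylor series writes $\mathcal R$ as a series of multilinear expressions of degree at least two. It suffices to bound each of them with an arbitrary one of its arguments at level $s$ and the others at level $\frac32$. The bounds grow at most geometrically with the degree, so the series converges for small $U$.

By \eqref{prod} and Lemma \ref{lalg}, we have $\Lambda\bA^s\subset\bD^s$ and the following rules. In each of them, $\{s_1,s_2\}=\{s,\frac32\}$ in either order.
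\begin{alignat*}{2}
&\text{(a)}\ \ \bA^{s_1}\cdot\bA^{s_2}\subset\bA^s,\qquad&&\text{(b)}\ \ \tL^\infty\B{s_1}\cdot\bD^{s_2}\subset\bD^s,\\
&\text{(c)}\ \ \bD^{s_1}\cdot\bD^{s_2}\subset L^1\B s,\qquad&&\text{(d)}\ \ \tL^\infty\B{s_1-1}\cdot\bD^{s_2}\subset\bD^{s-1}.
\end{alignat*}
We omit the level from now on. By (a), the functions $\Theta$, $\phi(z)$ and $\phi'(z)$ lie in $\bA(H^2)$, and $F\in\bA(L^2)$. Moreover $G\in\bD(H^1)$, while $\nabla v$ and $\Lambda Q[F]$ lie in $\bD$. Recall that $q[\cdot]$ takes values in a finite-dimensional space of polynomials in $m$.

The first two terms of \eqref{J2} belong to $\bD(H^1)$ by (b). So does the third, because $\phi(z)\in\bA$ is at least quadratic. Next, $\Theta P_m\nabla v\,m\in\bD(H^1)$ by (b), and $GP_m\nabla v\,m\in L^1\dot B(H^1)$ by (c). This bounds the first term of $R_w$.

By (b), $\cJ-fP_m\nabla v\,m\in\bD(L^2)$. Since $\Pi\dive_m$ is bounded on $L^2(\bS^2)$, we get
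\begin{equation}\label{Dz}
\Pi\mathcal F\in\bD .
\end{equation}
As $\phi'(0)=0$, rule (b) bounds the second term of $R_w$.

In $R_v$, the first two terms are bounded by (d). The integral belongs to $\bD$ by the bound on $\cJ_2$ and by (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Define $w_0$ by \eqref{normal}. By Lemma \ref{lalg}, $|U_0|_{3/2}\sim\mathcal E_0:=\mathcal E^1(v_0,f_0)$. Given $U=(v,w)$, let $\Psi(U)$ be the solution of \eqref{lin} with coefficient $u=v$, source $\mathcal R(U)$ and datum $U_0$. By Proposition \ref{p1} and Lemma \ref{lnl}, if $\delta_0$ is small, $\Psi$ preserves the ball
\[
\big\{U:\dive v=0,\ \|U\|_{\bE^{3/2}}\le2C|U_0|_{3/2}\big\}.
\]
By Fatou's lemma, this ball is complete for the $\bE^*$ distance.

Let $U^1,U^2$ lie in the ball, and write $\Psi(U^2)=(\bar v,\bar w)$ and $v':=v^1-v^2$. The difference $\Psi(U^1)-\Psi(U^2)$ solves \eqref{lin} with $u=v^1$, zero datum and source
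\[
\mathcal R(U^1)-\mathcal R(U^2)-(0,v'\cdot\nabla\bar w).
\]
We apply \eqref{conv} with $s=\frac32$ to the low-frequency part of $v'$, and \eqref{prod} to its high-frequency part. This gives
\[
\|v'\cdot\nabla\bar w\|_{L^1\B*}\lesssim\big(\|(v')^\ell\|_{\tL^2\B{3/2}}+\|(v')^h\|_{L^1\B{3/2}}\big)\|\bar w\|_{\bA^{3/2}}\lesssim\delta_0\|U^1-U^2\|_{\bE^*}.
\]
Together with Proposition \ref{p1} and Lemma \ref{lnl} at level $*$, this shows that $\Psi$ is a contraction. Its fixed point gives a global strong solution $f=M+w+\phi(\Pi w)$ of \eqref{DO}. Estimate \eqref{main} holds with the director $n(z)$.

Suppose that another strong solution coincides with this one up to a time $t_0$. By continuity and dominated convergence in $j$, its corrected variables are defined and have $\bE^{3/2}$ norm $\mathcal O(\delta_0)$ on a short interval $[t_0,t_0+\theta]$. The contraction estimate on that interval shows that the two solutions agree there. This proves uniqueness.

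Along each trajectory of $v$, the function $f$ solves a linear parabolic equation on $\bS^2$ with drift in $L^2_{\rm loc}(\mathbb R_+;L^\infty(\bS^2))$. Testing with its negative part gives $f\ge0$.

Finally, Proposition \ref{p1} and Lemma \ref{lnl}, applied from an arbitrary time $t_0$, give
\begin{equation}\label{mono}
|U(t)|_{3/2}\le C|U(t_0)|_{3/2}\qquad\text{for }t\ge t_0 .
\end{equation}
The $\tL^\infty$ bounds make the contribution of the blocks $|j|>J$ to $|U(t)|_{3/2}$ small for large $J$, uniformly in time. The norm of each remaining block is integrable in time. Hence $\liminf_{t\to\infty}|U(t)|_{3/2}=0$, and \eqref{mono} shows that the limit is zero. The scaling \eqref{scale} gives the theorem for every $\eps>0$.
\end{proof}

\section{Small Deborah number limit: quantitative error estimate}\label{s4}

\subsection{Reduced equations}

Fix $n\in\bS^2$, a matrix $B=D+W$, a symmetric matrix $Y$, and $E\in H^{-1}(\bS^2)$ of mean zero. Consider the following linear problem for $\dot n\perp n$ and $\mu\in H^1(\bS^2)/\mathbb R$:
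\begin{equation}\label{cell}
\left\{\begin{aligned}
&\partial M_n[\dot n]+\dive_m(M_nP_mBm)+\mathcal A_n\mu=E,\\
&\int\mu\,\partial M_n[N']\,dm=2\alpha S\,Yn\cdot N'\quad\text{for all }N'\perp n .
\end{aligned}\right.
\end{equation}
We have
\begin{equation}\label{ids}
\dive_m(M_nWm)=-\partial M_n[Wn],\qquad\dive_m(M_nP_mDm)=-\mathcal A_n\big(\tfrac12m\cdot Dm\big),
\end{equation}
and $Q[\partial M_n[N]]=S(N\otimes n+n\otimes N)$. With $N:=\dot n-Wn$, problem \eqref{cell} therefore has the unique solution
\begin{equation}\label{cellsol}
\mu=\tfrac12m\cdot Dm-\psi_N+\mathcal A_n^{-1}E,\qquad
\gamma N\cdot N'=S(D-2\alpha Y)n\cdot N'+\int E\psi_{N'}\,dm .
\end{equation}

Suppose that $E=0$, and put $\fh:=\gamma N-SP_nDn$ and $\sigma:=\int M_n\nabla_m\mu\otimes m\,dm$. Then $\int\mu\,\partial M_n[N']\,dm=-\fh\cdot N'$. By \eqref{ids}, for symmetric $B_s$ and antisymmetric $B_a$,
\[
\sigma:B_s=\langle P_mDm\cdot B_sm\rangle_{M_n}-S\,B_sn\cdot N,\qquad\sigma:B_a=-\fh\cdot B_an .
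\]
Thus $\sigma$ is the tensor \eqref{sig}. Testing \eqref{cell} with $\mu$ and using Poincar\'e's inequality, we also get
\begin{equation}\label{diss}
\sigma:B+\fh\cdot\dot n=\int M_n|\nabla_m\mu|^2dm\ge c|\fh|^2 .
\end{equation}

Now let $n=n(z)$ and let $E$ be arbitrary. The operators $\mathcal A_n:H^{k+2}/\mathbb R\to\{E\in H^k:\int E=0\}$ form an analytic family of isomorphisms. By \eqref{cellsol} and the symmetry of $\mathcal A_n$, we can write
\begin{equation}\label{ab}
\begin{aligned}
\Pi\,\partial M_n[\dot n]&=a(z)[B,Y]+\int E\chi_1(z)\,dm,\\
2\nu D+\zeta\langle(m\cdot Dm)\,m\otimes m\rangle_{M_n}+\beta\int M_n\nabla_m\mu\otimes m\,dm&=b(z)[B,Y]+\int E\chi_2(z)\,dm .
\end{aligned}
\end{equation}
Here $a(z)$ and $b(z)$ are linear maps that depend analytically on $z$, and $\chi_1,\chi_2$ are analytic in $z$ with values in $H^2(\bS^2)$. Define
\[
\mathcal G(v,z,Q,Y):=\Big(\bP\big(\dive b(z)[\nabla v,Y]-v\cdot\nabla v+\alpha\beta\nabla Q:Y\big),\ a(z)[\nabla v,Y]-v\cdot\nabla z\Big).
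\]
For $Q_z:=Q[M_{n(z)}]$ and $Y=-c_g\Delta Q_z$, we have $P_nYn=-c_gSP_n\Delta n$ and $\alpha\nabla Q_z:Y=-k(\nabla n)^{\mathsf T}\Delta n$. In the coordinate $z$, the Ericksen--Leslie system \eqref{EL} is therefore
\begin{equation}\label{ELz}
\partial_tV=\mathcal G_0(V):=\mathcal G(v,z,Q_z,-c_g\Delta Q_z),\qquad V=(v,z).
\end{equation}

\subsection{Stability of the limit system}

Let $\bA_0^s:=\tL^\infty\B s\cap L^1\B{s+2}$ and $\bF^s:=\bA_0^{s-1}\times\bA_0^s$.

\begin{lemma}\label{lEL}
For every small datum in $\B{1/2}\times\B{3/2}$, equation \eqref{ELz} has a unique small solution $V^0\in\bF^{3/2}$. If $\widetilde V$ is small in $\bF^{3/2}$ and has a divergence-free first component, then
\[
\|\widetilde V-V^0\|_{\bF^{1/2}}\lesssim\|(\widetilde V-V^0)(0)\|_{\B{-1/2}\times\B{1/2}}+\|\partial_t\widetilde V-\mathcal G_0(\widetilde V)\|_{L^1(\B{-1/2}\times\B{1/2})}.
\]
\end{lemma}

\begin{proof}
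Consider the linearization of \eqref{ELz} at $V=0$, with a source $(R_v,R_z)$. Write $z=\partial M_e[n']$ with $n'\perp e$, so that $\fh=k\Delta n'$. For $\cL_j:=\|v_j\|^2+\beta k\|\nabla n'_j\|^2$, inequality \eqref{diss} gives
\[
\frac12\frac d{dt}\cL_j+\nu\|\nabla v_j\|^2+c\|\Delta n'_j\|^2\lesssim\big(\|\dot\Delta_jR_v\|+2^j\|\dot\Delta_jR_z\|\big)\sqrt{\cL_j}.
\]
The dissipation dominates $2^{2j}\cL_j$ for every $j\in\mathbb Z$. By Lemma \ref{lode}, the linear problem maps data in $\B{s-1}\times\B s$ and sources in $L^1(\B{s-1}\times\B s)$ into $\bF^s$, at each of the three levels.

Let $\mathcal G_2$ be the nonlinear part of $\mathcal G_0$. It consists of terms of three types.
\begin{itemize}
\item The products of $a(z)-a(0)$ or $b(z)-b(0)$ with $\nabla v$ or $\Delta Q_z$, and the terms linear in $\Delta Q[\phi(z)]$. They lie in $L^1\B s$ by \eqref{prod} and the algebra property of $\bA_0$.
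\item The terms $v\cdot\nabla v$ and $\nabla Q_z:\Delta Q_z$. They lie in $L^1\B{s-1}$, as in rule (d).
\item The term $v\cdot\nabla z$. It lies in $L^1\B s$, because both factors are in $\tL^2\dot B$ at their level.
\end{itemize}
As in Lemma \ref{lnl}, it follows that
\[
\|\mathcal G_2'(V)V'\|_{L^1(\B{s-1}\times\B s)}\lesssim\|V\|_{\bF^{3/2}}\|V'\|_{\bF^s}.
\]
The contraction principle at level $\frac32$ gives $V^0$. The difference $\widetilde V-V^0$ belongs to $\bF^*$. It solves a linear equation with the small perturbation $\int_0^1\mathcal G_2'(V^0+\theta(\widetilde V-V^0))\,d\theta$, so Lemma \ref{lneu} gives the estimate.
\end{proof}

\subsection{Estimate and convergence}

Let $(v,f)$ be the solution of Theorem \ref{t1} with $\eps=1$, and let $(v^0,n^0)$ be the solution of \eqref{EL}, with coordinate $z^0$. Put
\[
\delta:=\|U\|_{\bE^{3/2}},\qquad
\delta':=\delta+\|(v-v^0)(0)\|_{\B{-1/2}}+\|(f-M_{n^0})(0)\|_{\B{1/2}(L^2)} .
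\]
We may assume that $\delta'$ is finite. We have
\begin{equation}\label{split}
z-z^0=\Pi(f-M_{n^0}),\qquad f-M_{n^0}=G+\big(M_{n(z)}-M_{n(z^0)}\big).
\end{equation}
Hence Lemma \ref{lalg} gives $\|(z-z^0)(0)\|_{\B{1/2}}+\|G(0)\|_{\B{1/2}(L^2)}\lesssim\delta'$. The bound on $G$ persists.

\begin{lemma}\label{lG}
We have $\|G\|_{\tL^\infty\B{1/2}(L^2)}\lesssim\delta'$.
\end{lemma}

\begin{proof}
With $\mathcal P:=\Pi^\perp-\phi'(z)\Pi$, we have $D_tG=\mathcal P\mathcal F$. By \eqref{J}, this equation reads
\[
\partial_tG+\Pi^\perp A(1-K)G=\mathcal BG+r,
\]
where
\begin{align*}
\mathcal BG'&:=\phi'(z)\Pi A(1-K)G'-\alpha\mathcal P\dive_m\big(G'\nabla_mq[F]+\Theta\nabla_mq[G']\big),\\
r&:=-v\cdot\nabla G+\mathcal P\dive_m\big(\alpha f\nabla_m\Lambda q[F]-fP_m\nabla v\,m\big).
\end{align*}
The functions $\nabla G$, $\nabla v$ and $\Lambda q[F]$ are $\mathcal O(\delta)$ in $\tL^2\B{1/2}$. For the last one, use $\Lambda^{1/2}(\xi)\lesssim|\xi|$ and Lemma \ref{lalg}. Also $v$ and $F$ are $\mathcal O(\delta)$ in $\tL^\infty\B{3/2}$. Hence, by \eqref{prod},
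\[
\|r\|_{\tL^2\B{1/2}(H^{-1})}\lesssim\delta,\qquad
\|\mathcal BG'\|_{\tL^2\B s(H^{-1})}\lesssim\delta\|G'\|_{\tL^2\B s(L^2)}
\]
at each level $s$. By \eqref{relaxE} and Young's inequality, the equation \eqref{relax} maps data in $\B s(L^2)$ and sources in $\tL^2\B s(H^{-1})$ into $(\tL^\infty\cap\tL^2)\B s(L^2)$. Since $G$ belongs to this space for $s=*$, Lemma \ref{lneu} concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
The existence and uniqueness of the limit solution follow from Lemma \ref{lEL}. We prove \eqref{rate} in three steps.

\smallskip
\noindent\emph{Step 1: exact equations.} Let $n=n(z)$ and $Y:=\Lambda Q[F]$. Expanding $\cJ$ around $M_n$ gives $\cJ=M_n\nabla_m\mu+\cJ_r$, where
\[
\mu:=\frac G{M_n}-\alpha q[G]+\alpha\,m\cdot Ym,\qquad\cJ_r:=\alpha G\nabla_m\big(m\cdot Ym-q[G]\big).
\]
Differentiating the equilibrium relation in $n$ gives $\partial M_n[N']/M_n=\alpha q[\partial M_n[N']]$. Therefore $G/M_n-\alpha q[G]$ integrates to zero against $\partial M_n[N']$, and $\mu$ satisfies the second condition in \eqref{cell}. The kinetic equation is the first condition in \eqref{cell}, with $\dot n=D_tn$, $B=\nabla v$ and
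\[
E=-D_tG+\dive_m(\cJ_r-GP_m\nabla v\,m).
\]
Set $r_i:=\int G\chi_i(z)\,dm$. Then $\int E\chi_i(z)\,dm=-\partial_tr_i+\rho_i$, where
\[
\rho_i:=-v\cdot\nabla r_i+\int G\,\chi_i'(z)D_tz\,dm-\int(\cJ_r-GP_m\nabla v\,m)\cdot\nabla_m\chi_i(z)\,dm .
\]
Let also $\rho_3:=\int\big(\beta\cJ_r\otimes m+\zeta G(m\cdot Dm)\,m\otimes m\big)dm$. By \eqref{ab},
\begin{equation}\label{exact}
\partial_t\big(v+\bP\dive r_2,\ z+r_1\big)=\mathcal G(v,z,Q[f],Y)+\rho,\qquad\rho:=\big(\bP\dive(\rho_2+\rho_3),\ \rho_1\big).
\end{equation}
By Lemma \ref{lG} and \eqref{prod},
\begin{equation}\label{ri}
\|r_i\|_{(\tL^\infty\cap L^1)\B{3/2}}\lesssim\delta,\qquad\|r_i\|_{\tL^\infty\B{1/2}}\lesssim\delta' .
\end{equation}
The term $v\cdot\nabla r_i$ is a product of elements of $\tL^\infty\B{3/2}$ and $L^1\B{1/2}$. Every other term of $\rho_1,\rho_2,\rho_3$ is, up to an analytic coefficient, a product of $G\in\tL^\infty\B{1/2}$ with one of $D_tz$, $\nabla v$, $Y$, $Q[G]$. These four quantities lie in $L^1\B{3/2}$; for $D_tz$, see \eqref{Dz}. Hence
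\begin{equation}\label{rho}
\|\rho\|_{L^1(\B{-1/2}\times\B{1/2})}\lesssim\delta' .
\end{equation}

\smallskip
\noindent\emph{Step 2: the approximate solution.} Define
\[
\widetilde V=(\tilde v,\tilde z):=\big(v+\bP\dive r_2,\ z+r_1\big)^\ell .
\]
Estimates \eqref{sym} and \eqref{ri}, with Bernstein's inequality, give $\|\widetilde V\|_{\bF^{3/2}}+\|\tilde v\|_{\tL^\infty\B{3/2}}\lesssim\delta$. Since $v-\tilde v=v^h-(\bP\dive r_2)^\ell$ and $z-\tilde z=z^h-r_1^\ell$, they also give
\begin{equation}\label{d1}
\|v-\tilde v\|_{\tL^\infty\B{-1/2}\cap L^1\B{3/2}}+\|z-\tilde z\|_{\tL^\infty\B{1/2}\cap L^1\B{3/2}}\lesssim\delta' .
\end{equation}
As $\Lambda(\xi)\lesssim|\xi|$, both $z-\tilde z$ and $G$ are $\mathcal O(\delta')$ in $\bA^{1/2}$. By Lemma \ref{lalg},
\begin{equation}\label{d2}
\|Q[f]-Q_{\tilde z}\|_{\bA^{1/2}}\lesssim\delta' .
\end{equation}
Put $\widetilde Y:=-c_g\Delta Q_{\tilde z}$. Then $Y-\widetilde Y=\Lambda(Q[f]-Q_{\tilde z})+(\Lambda+c_g\Delta)Q_{\tilde z}$. By \eqref{sym} and \eqref{d2},
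\begin{equation}\label{d3}
\|Y-\widetilde Y\|_{L^1\B{1/2}}\lesssim\delta'+\|Q_{\tilde z}-Q[M]\|_{L^1\B{7/2}}\lesssim\delta' .
\end{equation}

We now compare $\mathcal G(v,z,Q[f],Y)$ with $\mathcal G_0(\widetilde V)$, using \eqref{prod} and \eqref{d1}--\eqref{d3}. The terms
\[
\big(a(z)-a(\tilde z)\big)[\nabla v,Y],\quad a(\tilde z)[\nabla(v-\tilde v),Y-\widetilde Y],\quad(v-\tilde v)\cdot\nabla z,\quad\tilde v\cdot\nabla(z-\tilde z),
\]
and the analogues of the first two with $b$ in place of $a$, are $\mathcal O(\delta')$ in $L^1\B{1/2}$. The terms
\[
(v-\tilde v)\cdot\nabla v,\quad\tilde v\cdot\nabla(v-\tilde v),\quad\nabla(Q[f]-Q_{\tilde z}):Y,\quad\nabla Q_{\tilde z}:(Y-\widetilde Y)
\]
are $\mathcal O(\delta')$ in $L^1\B{-1/2}$. By \eqref{exact},
\[
\partial_t\widetilde V-\mathcal G_0(\widetilde V)=\big(\mathcal G(v,z,Q[f],Y)-\mathcal G_0(\widetilde V)+\rho\big)^\ell-\mathcal G_0(\widetilde V)^h .
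\]
The last term is $\mathcal O(\delta)$ in $L^1(\B{1/2}\times\B{3/2})$. Having only high frequencies, it is also $\mathcal O(\delta)$ in $L^1(\B{-1/2}\times\B{1/2})$. With \eqref{rho}, we conclude that
\[
\|\partial_t\widetilde V-\mathcal G_0(\widetilde V)\|_{L^1(\B{-1/2}\times\B{1/2})}\lesssim\delta' .
\]

\smallskip
\noindent\emph{Step 3: conclusion.} By \eqref{d1}, the initial value of $\widetilde V-(v^0,z^0)$ is $\mathcal O(\delta')$ in $\B{-1/2}\times\B{1/2}$. Lemma \ref{lEL} gives $\|\widetilde V-(v^0,z^0)\|_{\bF^{1/2}}\lesssim\delta'$. Combining this with \eqref{d1}, \eqref{split} and Lemma \ref{lG}, we obtain
\[
\|v-v^0\|_{L^\infty\B{-1/2}\cap L^1\B{3/2}}+\|f-M_{n^0}\|_{L^\infty\B{1/2}(L^2)}\lesssim\delta' .
\]
Since $\delta\lesssim1$, this is \eqref{rate} for $\eps=1$. Under \eqref{scale}, all the norms of differences are multiplied by $\sqrt\eps$, which proves \eqref{rate} in general.
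\end{proof}

\section{Uniform time-decay estimates}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Let $\eps=1$. The solution $U$ satisfies \eqref{lin} with $u=v$ and with the source $\big(\int_0^1\mathcal R'(\theta U)\,d\theta\big)U$. Proposition \ref{p1}, Lemma \ref{lnl} and Lemma \ref{lneu} give
\[
\|U\|_{\bE^{1/2}}\lesssim|U_0|_{1/2}\lesssim K_0+\mathcal E_0 .
\]
By \eqref{sym},
\[
|U(t)|_{3/2}\lesssim\|v\|_{\B{1/2}}+\|\nabla v\|_{\B{1/2}}+\|\Lambda^{1/2}w\|_{\B{1/2}}+\|\Lambda^{1/2}w\|_{\B{3/2}} .
\]
The $L^2$ norm in time of the right-hand side is at most $C(\|U\|_{\bE^{1/2}}+\|U\|_{\bE^{3/2}})$. Hence \eqref{mono} yields
\[
t\,|U(t)|_{3/2}^2\lesssim\int_0^t|U(t')|^2_{3/2}\,dt'\lesssim(K_0+\mathcal E_0)^2 .
\]
For general $\eps$, we apply this bound at time $t/\eps$ to the rescaled solution, for which $K_0$ is replaced by $K_0/\sqrt\eps$.
\end{proof}

\appendix
\section{Besov spaces and analytic tools}\label{sA}

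Let $(\dot\Delta_j)_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition in $x\in\mathbb R^3$, and put $a^\ell:=\sum_{j<0}\dot\Delta_ja$ and $a^h:=a-a^\ell$. For functions with values in a Hilbert space,
\[
\|a\|_{\B s}:=\sum_j2^{js}\|\dot\Delta_ja\|_{L^2_x},\qquad
\|a\|_{\tL^q\B s}:=\sum_j2^{js}\|\dot\Delta_ja\|_{L^q_tL^2_x}.
\]
We have $\tL^1\B s=L^1\B s$, $\tL^q\B s\subset L^q\B s$ and $\B{3/2}\subset L^\infty$.

For $s=*$, the weight $2^{js}$ is replaced by $\min\{2^{j/2},2^{3j/2}\}$, and for $\B{*+k}$ this weight is multiplied by $2^{jk}$. Thus $\|a\|_{\B*}\sim\|a^\ell\|_{\B{3/2}}+\|a^h\|_{\B{1/2}}$. An estimate that is linear in one argument and holds at levels $\frac12$ and $\frac32$ therefore holds at level $*$.

We use two standard estimates from \cite[Chapter 2]{BCD}. Their proofs are unchanged when one factor is Hilbert-valued. If $s_1,s_2\le\frac32$, $s_1+s_2>0$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$, then
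\begin{equation}\label{prod}
\|ab\|_{\tL^q\B{s_1+s_2-3/2}}\lesssim\|a\|_{\tL^{q_1}\B{s_1}}\|b\|_{\tL^{q_2}\B{s_2}} .
\end{equation}
If $-\frac32<s\le\frac52$, then
\begin{equation}\label{comm}
\sum_j2^{js}\|[\dot\Delta_j,u\cdot\nabla]a\|_{L^2}\lesssim\|\nabla u\|_{\B{3/2}}\|a\|_{\B s}.
\end{equation}

\begin{lemma}\label{lalg}
For $s\in\{\frac12,\frac32,*\}$,
\[
\|\Lambda a\|_{\tL^2\B s}\lesssim\|\Lambda^{1/2}a\|_{\tL^2\B s}\lesssim\|a\|_{\bA^s},\qquad
\|ab\|_{\bA^s}\lesssim\|a\|_{\bA^{3/2}}\|b\|_{\bA^s}.
\]
Let $\Xi$ be analytic near the origin of a finite-dimensional space, with values in a Hilbert space. If $z$ and $z'$ are small in $\bA^{3/2}$, then
\[
\|\Xi(z)-\Xi(z')\|_{\bA^s}\lesssim\|z-z'\|_{\bA^s}.
\]
The product and composition estimates also hold with $\bA_0^s$, $\tL^\infty\B s$ or $\B s$ in place of $\bA^s$.
\end{lemma}

\begin{proof}
The first estimate follows from $0\le\Lambda\le2$, from $\|\Lambda^{1/2}a_j\|^2\le\|a_j\|\|\Lambda a_j\|$, and from the Cauchy--Schwarz inequality in $j$. For the product, put $\delta_ya:=a-a(\cdot-y)$. Then
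\[
\Lambda(ab)=a\Lambda b+b\Lambda a-\int g(y)\,\delta_ya\,\delta_yb\,dy .
\]
By \eqref{sym}, $\|\delta_ya\|_{\tL^2\B s}\lesssim(1+|y|)\|\Lambda^{1/2}a\|_{\tL^2\B s}$. So \eqref{prod} bounds all three terms in $L^1\B s$. For $\bA_0^s$, we use $\Delta(ab)=a\Delta b+b\Delta a+2\nabla a\cdot\nabla b$ instead. The composition estimate follows by summing the Taylor series of $\Xi$.
\end{proof}

\begin{lemma}\label{lode}
Let $\cL,\cD,R\ge0$, with $\cL$ locally absolutely continuous. Suppose that $\frac12\cL'+\cD\le R\sqrt\cL$ and $\cD\ge\lambda^2\cL$. Then
\[
\|\sqrt\cL\|_{L^\infty}+\lambda\|\sqrt\cD\|_{L^1}+\|\sqrt\cD\|_{L^2}\le3\big(\sqrt{\cL(0)}+\|R\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
Let $b:=\sqrt{\cL(0)}+\|R\|_{L^1}$. Divide the inequality by $\sqrt{\cL+\theta^2}$, integrate, and let $\theta\to0$. This gives $\sqrt\cL\le b$ and $\int\cD/\sqrt\cL\,dt\le b$. It remains to note that $\cD/\sqrt\cL\ge\lambda\sqrt\cD$ and $\cD/\sqrt\cL\ge\cD/b$.
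\end{proof}

\begin{lemma}\label{lneu}
Let $E\subset E^*$ be Banach spaces with continuous inclusion, and let $\mathcal T$ be a linear operator of norm at most $\frac12$ on each of them. If $x\in E^*$, $y\in E$ and $x=\mathcal Tx+y$, then $x\in E$ and $\|x\|_E\le2\|y\|_E$.
\end{lemma}

\begin{proof}
The series $\sum_{k\ge0}\mathcal T^ky$ converges in $E$. Its sum solves the same equation, whose solution in $E^*$ is unique.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, Heidelberg (2011).

\bibitem{Co} P. Constantin, Nonlinear Fokker--Planck Navier--Stokes systems. \emph{Commun. Math. Sci.} 3, 531--544 (2005).

\bibitem{CFTZ} P. Constantin, C. Fefferman, E. S. Titi and A. Zarnescu, Regularity of coupled two-dimensional nonlinear Fokker--Planck and Navier--Stokes systems. \emph{Comm. Math. Phys.} 270, 789--811 (2007).

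\bibitem{CKT} P. Constantin, I. G. Kevrekidis and E. S. Titi, Asymptotic states of a Smoluchowski equation. \emph{Arch. Ration. Mech. Anal.} 174, 365--384 (2004).

\bibitem{CM} P. Constantin and N. Masmoudi, Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D. \emph{Comm. Math. Phys.} 278, 179--191 (2008).

\bibitem{CD} T. Crin-Barat and R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case. \emph{J. Math. Pures Appl.} 165, 1--41 (2022).

\bibitem{Da} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations. \emph{Invent. Math.} 141, 579--614 (2000).

\bibitem{DL} F. De Anna and C. Liu, Non-isothermal general Ericksen--Leslie system: derivation, analysis and thermodynamic consistency. \emph{Arch. Ration. Mech. Anal.} 231, 637--717 (2019).

\bibitem{DFL} P. Degond, A. Frouvelle and J.-G. Liu, From kinetic to fluid models of liquid crystals by the moment method. \emph{Kinet. Relat. Models} 15, 417--465 (2022).

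\bibitem{DE} M. Doi and S. F. Edwards, \emph{The Theory of Polymer Dynamics}. Oxford University Press, Oxford (1986).

\bibitem{EZ} W. E and P. Zhang, A molecular kinetic theory of inhomogeneous liquid crystal flow and the small Deborah number limit. \emph{Methods Appl. Anal.} 13, 181--198 (2006).

\bibitem{FMSZ} P. E. Farrell, J. M\'alek, O. Sou\v{c}ek and U. Zerbinati, Kinetic derivation of thermal viscous models for nematic liquid crystal dynamics. Preprint, arXiv:2606.31784 (2026).

\bibitem{FS} I. Fatkullin and V. Slastikov, Critical points of the Onsager functional on a sphere. \emph{Nonlinearity} 18, 2565--2580 (2005).

\bibitem{KD} N. Kuzuu and M. Doi, Constitutive equation for nematic liquid crystals under weak velocity gradient derived from a molecular kinetic equation. \emph{J. Phys. Soc. Japan} 52, 3486--3494 (1983).

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces. Preprint, arXiv:2609.17362 (2026).

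\bibitem{LL} F.-H. Lin and C. Liu, Existence of solutions for the Ericksen--Leslie system. \emph{Arch. Ration. Mech. Anal.} 154, 135--156 (2000).

\bibitem{LM} P.-L. Lions and N. Masmoudi, Global existence of weak solutions to some micro-macro models. \emph{C. R. Math. Acad. Sci. Paris} 345, 15--20 (2007).

\bibitem{LZZ} H. Liu, H. Zhang and P. Zhang, Axial symmetry and classification of stationary solutions of Doi--Onsager equation on the sphere with Maier--Saupe potential. \emph{Commun. Math. Sci.} 3, 201--218 (2005).

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation. \emph{Phys. D} 188, 178--192 (2004).

\bibitem{LW} Y. Liu and W. Wang, The small Deborah number limit of the Doi--Onsager equation without hydrodynamics. \emph{J. Funct. Anal.} 275, 2740--2793 (2018).

\bibitem{On} L. Onsager, The effects of shape on the interaction of colloidal particles. \emph{Ann. N. Y. Acad. Sci.} 51, 627--659 (1949).

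\bibitem{OT} F. Otto and A. E. Tzavaras, Continuity of velocity gradients in suspensions of rod-like molecules. \emph{Comm. Math. Phys.} 277, 729--758 (2008).

\bibitem{WZZ2} W. Wang, P. Zhang and Z. Zhang, Well-posedness of the Ericksen--Leslie system. \emph{Arch. Ration. Mech. Anal.} 210, 837--855 (2013).

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, The small Deborah number limit of the Doi--Onsager equation to the Ericksen--Leslie equation. \emph{Comm. Pure Appl. Math.} 68, 1326--1398 (2015).

\bibitem{ZZ} H. Zhang and P. Zhang, On the new multiscale rodlike model of polymeric fluids. \emph{SIAM J. Math. Anal.} 40, 1246--1271 (2008).

\end{thebibliography}
\end{document}
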